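\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{center}
\Large\bf A Direct Proof of Asymptotic Optimality for Utility-Maximizing
Rate Scheduling over Markov Fading Channels
\end{center}
\begin{center}
\small Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
W.~Dai studied $J$ parallel queues whose convex capacity set and arrival
rates switch with a slow finite-state Markov chain. He showed that, in heavy
traffic, utility-maximizing rate scheduling leads to a reflecting diffusion
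with regime-switching (RDRS) and asymptotically minimizes both the workload
and an associated cost. We give a short proof of this theorem. The scaled
queue length is a noise term plus a large drift. We replace the noise by a
fixed piecewise linear function and differentiate a Lyapunov function along
the resulting path. This yields state space collapse on a whole time interval
at once. No fluid model, uniform attraction property or finer time scale is
needed, and the estimate does not see the jumps of the environment. We also
state an interiority condition that the original proof uses tacitly, and show
by example that the theorem fails without it.
\end{abstract}

\section{Introduction}

When base stations cooperate, the uplink or downlink of a cellular system
becomes a single multi-input multi-output (MIMO) channel shared by $J$ users.
The rate vectors that this channel can deliver form a convex set, which
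changes as the channel fades. Dai \cite{dai} models such a system by $J$
parallel queues in a Markovian environment, and schedules them by maximizing
at each instant a utility that depends on the queue lengths. His main result
\cite[Theorem 3.1]{dai} has two parts. In heavy traffic the workload
converges to an RDRS, and the queue length vector converges to the cheapest
vector carrying that workload. Moreover, no feasible policy achieves a
smaller limiting workload or cost at any time.

The difficult point is state space collapse: the queue lengths must be shown
to stay near the curve of cheapest vectors. On the diffusion scale they obey
an equation of the form
\[
q^r(t)=\xi^r(t)+r\int_0^t b(q^r(s),\alpha(s))\,ds ,
\]
where $\alpha$ is the environment and $\xi^r$ tends to a continuous path. A
function $F$ vanishing on the curve decreases along $b$, but $q^r$ is too
rough for the chain rule. We therefore choose a piecewise linear $f$,
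independent of $r$ and close to the limit of $\xi^r$, and differentiate $F$
along $q^r-\xi^r+f$. Away from the curve the derivative is at most
$M-r\delta$ for fixed $M$ and $\delta>0$. For large $r$ this is negative, and
collapse follows.

\vskip 0.25cm \noindent{\bf Literature Review}

Heavy traffic optimality was proved for MaxWeight scheduling by Stolyar
\cite{sto}, for the generalized $c\mu$-rule by Mandelbaum and Stolyar
\cite{ms}, and for utility-maximizing allocations by Ye and Yao \cite{yy}.
These papers obtain collapse from fluid limits on short time intervals, a
method due to Bramson \cite{bra}. Dai \cite{dai} adapts the argument of
\cite{yy} to switching convex capacity sets. His is the only earlier proof of
the theorem that we know.

Other routes to collapse exist for related models. Eryilmaz and Srikant
\cite{es} apply drift conditions directly to discrete-time Markovian queues
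and obtain steady-state bounds. Sharifnassab, Tsitsiklis and Golestani
\cite{stg} prove a pathwise bound for MaxWeight with finitely many service
vectors, and use it within Bramson's framework. The closest in spirit to our
argument is Katzenberger \cite{kat}, who studies stochastic differential
equations that a large drift forces onto a manifold. We take that point of
view, but do not use his results.

Several of our ingredients are known. The function $F$, the cost in excess of
the least cost at the same workload, is the Lyapunov function of
\cite{dai,yy}; see also Kelly and Williams \cite{kw}. Those papers also derive
its decrease from concavity of the utility. Subtracting additive noise to get
an ordinary differential equation is a standard device. Our bound on the
unused capacity is a one-dimensional estimate for a perturbed Skorohod
problem, of the kind used by Williams \cite{wil}. The lower bound for other
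policies is the usual minimality argument, as in \cite{bw,sto,yy,dai}. All of
these are proved below in the form needed.

The present proof is simpler than that of \cite{dai} in three respects.

First, one differential inequality on the diffusion scale replaces the fluid
model, its long-time analysis, and the induction over order $r$ short
intervals \cite[Lemmas 5.5--5.7]{dai}. The function $F$ is the same in every
environmental state, so it has no jumps to be controlled.

Second, the facts needed about the policy follow from its continuity and the
tangent inequality for a concave function. We use no Lagrange multipliers and
no smoothness of the curved facets.

Third, we couple the underlying renewal processes before assembling the
arrival streams. This removes the tightness argument of
\cite[Lemma 5.4]{dai}.

Section~\ref{s:model} describes the model and Section~\ref{s:main} states the
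theorem. Section~\ref{s:example} discusses the interiority condition for a
two-user channel. Section~\ref{s:proof} contains the proof.

\section{Processor-Sharing Queues in a Random Environment}\label{s:model}

\subsection{Primitive Data}

The environment $\alpha$ is a stationary, right-continuous Markov chain on a
finite set $\cK$, with holding rates $\gamma(i)$ and jump times
$0=\tau_0<\tau_1<\cdots$. In state $i$, the vector of service rates of the
$J$ queues must lie in a compact convex set $\cR(i)\subset\R^J_+$. This set is
closed under resetting coordinates to zero. It contains a point $\rho(i)$ with
$\rho_1(i)=\dots=\rho_J(i)>0$ such that
\begin{align}
&\textstyle\sum_j c_j\le\sum_j\rho_j(i)\quad\text{for all }c\in\cR(i),
\label{e:sum}\\
&\textstyle\rho(i)+u\in\cR(i)\quad\text{for all sufficiently small $u$ with }
\sum_j u_j=0. \label{e:int}
\end{align}
Thus $\rho(i)$ lies in the relative interior of the central facet, on which
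the total rate is largest.

Arrivals to queue $j$ form a doubly stochastic renewal process $A_j$. That is,
on a holding interval $[\tau_n,\tau_{n+1})$ spent in state $i$ they form a
delayed renewal process. Its gaps are $1/\lambda_j(i)$ times positive i.i.d.\
variables with mean $1$ and variance $a_j^2(i)\in(0,\infty)$. The delay before
the first arrival may be $1/\lambda_j(i)$ times an independent positive
variable, for instance a fresh gap. For $n\ge1$ it may instead be the
remainder of the gap in progress at $\tau_n$, rescaled to the new rate or not.

Packet lengths at queue $j$ are positive and i.i.d., with mean $1/\mu_j$ and
squared coefficient of variation $\beta_j^2\in(0,\infty)$. Their renewal
counting process is $S_j$. All the i.i.d.\ sequences are independent of one
another and of $\alpha$.

\subsection{The Utility-Maximization Scheduling Policy}

The utility of a rate vector $c$ in queue state $q$ is
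$U(q,c)=\sum_j\Phi_j(q_j)\Psi(c_j)$. We use the following consequences of
conditions (2.6)--(2.9) of \cite{dai}. Each $\Phi_j$ is a continuous, strictly
increasing map of $[0,\infty)$ onto itself. The function $\Psi$ is strictly
increasing, strictly concave and differentiable on $(0,\infty)$, so that
$\Psi'>0$. We allow $\Psi(0)=\Psi(0+)$ to be $-\infty$; terms with $q_j=0$
count as zero.

Each queue is served at the head of the line. The rate vector $\Lambda(q,i)$
is the maximizer of $U(q,\cdot)$ over $\cR(i)$ that has $\Lambda_j(q,i)=0$
whenever $q_j=0$. It is unique, since by strict concavity all maximizers agree
in the coordinates with $q_j>0$. As in \cite{dai}, it is assumed radially
homogeneous:
\begin{equation}\label{e:hom}
\Lambda(\kappa q,i)=\Lambda(q,i)\quad\text{for }\kappa>0,\
q\in(0,\infty)^J,\ i\in\cK .
\end{equation}

\begin{remark}\label{r:hyp}
Two hypotheses are stated here in the form in which the proof in \cite{dai}
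uses them. The concavity in condition (2.7) there is strict: the proofs of
Lemmas 5.2 and 5.3 of \cite{dai} both cite (2.7) as asserting strict
concavity. Condition \eqref{e:int} is not displayed in \cite{dai}. It is used
in the proof of Lemma 5.3 there, in the inference that a rate vector outside
the interior of the central facet differs from $\rho(i)$.
Example~\ref{ex:corner} shows that it cannot be omitted.
\end{remark}

\subsection{The Dual Cost Minimization Problem}

The cost of queue $j$ is
$C_j(q_j,c_j)=\mu_j^{-1}\Psi'(c_j)\int_0^{q_j}\Phi_j(u)\,du$. Put
\[
\ell(q)=\sum_j\frac{q_j}{\mu_j},\qquad
V(q)=\sum_j\frac1{\mu_j}\int_0^{q_j}\Phi_j(u)\,du .
\]
Since the coordinates of $\rho(i)$ are equal,
\begin{equation}\label{e:cost}
\sum_jC_j(q_j,\rho_j(i))=\Psi'(\rho_1(i))\,V(q).
\end{equation}
For $w\ge0$ and $i\in\cK$, the dual problem is
\begin{equation}\label{e:dual}
\text{minimize }\sum_jC_j(q_j,\rho_j(i))\quad\text{subject to }
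q\in\R^J_+,\ \ell(q)\ge w .
\end{equation}

\subsection{Performance Measure Processes}

The system starts empty. If the rate vector at time $s$ is $c(s)$, then the
cumulative service, queue lengths, workload and unused capacity are
\begin{gather*}
T_j(t)=\int_0^tc_j(s)\,ds,\qquad Q_j(t)=A_j(t)-S_j(T_j(t)),\\
W(t)=\ell(Q(t)),\qquad
Y(t)=\sum_j\Big(\int_0^t\rho_j(\alpha(s))\,ds-T_j(t)\Big).
\end{gather*}
A \emph{feasible policy} is any measurable choice of $c(s)\in\cR(\alpha(s))$
that keeps $Q\ge0$. By \eqref{e:sum}, $Y$ is then nondecreasing. The
utility-maximization policy is $c(s)=\Lambda(Q(s),\alpha(s))$.

\section{Main Theorem: Asymptotic Optimality}\label{s:main}

Consider systems indexed by $r=1,2,\dots$ that differ only in their arrival
rates $\lambda_j^r(i)$ and holding rates $\gamma^r(i)$. From now on
$\lambda_j(i)$ denotes the nominal rate $\mu_j\rho_j(i)$. The heavy traffic
condition is
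\begin{equation}\label{e:ht}
r\big(\lambda^r_j(i)-\lambda_j(i)\big)\to\theta_j(i)\in\R,\qquad
\gamma^r(i)=\gamma(i)/r^2 .
\end{equation}
In particular, the environment $\alpha^r$ of the $r$th system has the law of
$\alpha(\cdot/r^2)$. Write
\[
(\hat Q^r,\hat W^r,\hat Y^r)(t)=r^{-1}(Q^r,W^r,Y^r)(r^2t)
\]
under the utility-maximization policy, and add a superscript $G$ for any other
feasible policy $G$, which may depend on $r$. Let $B^E$ and $B^S$ be standard
$J$-dimensional Brownian motions, independent of each other and of $\alpha$,
and set
\begin{gather*}
H^E_j(t)=\int_0^t\sqrt{\lambda_j(\alpha(s))}\,a_j(\alpha(s))\,dB^E_j(s),
\qquad
H^S_j(t)=\int_0^t\sqrt{\lambda_j(\alpha(s))}\,\beta_j\,dB^S_j(s),\\
\hat X(t)=\sum_j\frac1{\mu_j}
\Big(\int_0^t\theta_j(\alpha(s))\,ds+H^E_j(t)+H^S_j(t)\Big).
\end{gather*}
We abbreviate ``uniformly on compact time intervals'' to u.o.c.

\begin{theorem}[Dai {\cite[Theorem 3.1]{dai}}]\label{t:main}
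Under the assumptions of Section~\ref{s:model} and \eqref{e:ht}, the systems
and $(B^E,B^S)$ can be realized on one probability space, with
$\alpha^r(r^2\cdot)=\alpha(\cdot)$, so that the following statements hold with
probability one.

\noindent{\bf Part A:}
$(\hat Q^r,\hat W^r,\hat Y^r)\to(\hat Q,\hat W,\hat Y)$ u.o.c., and hence also
in distribution. The limits are continuous. The pair $(\hat W,\hat Y)$ is the
unique solution of the RDRS
\begin{equation}\label{e:rdrs}
\hat W(t)=\hat X(t)+\hat Y(t)\ge0
\end{equation}
in which $\hat Y(0)=0$, $\hat Y$ is nondecreasing, and $\hat Y$ increases only
when $\hat W=0$. Furthermore $\hat Q(t)=q^*(\hat W(t),\rho(\alpha(t)))$, where
$q^*(w,\rho(i))$ is the unique solution of \eqref{e:dual}.

\noindent{\bf Part B:} For every feasible policy $G$ and every $t\ge0$,
\begin{align}
\liminf_{r\to\infty}\hat W^{r,G}(t)&\ge\hat W(t),\label{e:optW}\\
\liminf_{r\to\infty}\sum_jC_j\big(\hat Q_j^{r,G}(t),\rho_j(\alpha(t))\big)
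&\ge\sum_jC_j\big(\hat Q_j(t),\rho_j(\alpha(t))\big).\label{e:optC}
\end{align}
\end{theorem}

\begin{remark}
Part B compares different systems path by path, so it refers to a common
probability space. As in \cite{dai}, that space comes from Skorohod's
representation theorem. The exceptional null set depends on neither $G$ nor
$t$, and $G$ may anticipate the future.
\end{remark}

\section{The Interiority Condition for a Two-User Channel}\label{s:example}

For a two-user multiple access channel with single-antenna mobiles, the
capacity set is a pentagon
$\{c\ge0:\ c_1\le k_1,\ c_2\le k_2,\ c_1+c_2\le k\}$. The point
$\rho=(k/2,k/2)$ belongs to it if $k/2\le\min(k_1,k_2)$, and \eqref{e:int}
says that this inequality is strict. In the case of equality Part A can fail.

\begin{example}\label{ex:corner}
Take a constant environment with $(k_1,k_2,k)=(1,3/2,2)$ and utility
$\sum_jq_j\log(1+c_j)$. Let packet lengths be exponential with mean $1$, and
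let arrivals be Poisson with rates $1+4/r$ and $1-4/r$, for $r>4$. Every
assumption except \eqref{e:int} holds. Since queue 1 is never served faster
than at rate $1$,
\[
\hat W^r(1)\ge r^{-1}\big(A_1^r(r^2)-S_1(r^2)\big).
\]
The right side is asymptotically normal with mean $4$, so
$\liminf_rP\{\hat W^r(1)\ge4\}\ge1/2$. On the other hand, $\hat X$ is a
driftless Brownian motion with variance $4$ per unit time, and $\hat W(1)$ has
the law of $|\hat X(1)|$. Chebyshev's inequality gives
$P\{\hat W(1)\ge4\}\le1/4$. Hence $\hat W^r(1)$ does not converge in
distribution to $\hat W(1)$.
\end{example}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

The proof has four parts. Subsection~\ref{s:prelim} introduces the Lyapunov
function and the properties of the policy that we need.
Subsection~\ref{s:couple} constructs the probability space.
Subsection~\ref{s:key} proves a deterministic limit theorem for equations with
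a large drift. Subsection~\ref{s:end} applies it to each sample path.

We use three classical results.
\begin{itemize}
\item[(R1)] If $N$ counts renewals whose positive i.i.d.\ gaps have mean
$1/\mu$ and squared coefficient of variation $\beta^2\in(0,\infty)$, then
$(N(r^2\cdot)-\mu r^2\cdot)/r$ converges in distribution in $D[0,\infty)$ to
$\beta\sqrt\mu$ times a standard Brownian motion \cite[Theorem 14.6]{bil}.
\item[(R2)] A sequence that converges in distribution in $D[0,\infty)$ can be
realized so that it converges almost surely \cite[Theorem 6.7]{bil}. If the
limit is continuous, the convergence is u.o.c.
\item[(R3)] Let $x$ be continuous with $x(0)=0$. There is exactly one
continuous nondecreasing $y$ such that $y(0)=0$, $x+y\ge0$, and $y$ increases
only when $x+y=0$. It is $y(t)=\max_{s\le t}(-x(s))$
\cite[Lemma 3.6.14]{ks}.
\end{itemize}

\subsection{Preliminary Lemmas on the Cost and the Policy}\label{s:prelim}

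For $w\ge0$ let $p(w)$ be the unique solution of
$\sum_j\Phi_j^{-1}(p)/\mu_j=w$. The function $p$ is continuous and strictly
increasing, with $p(0)=0$. Define
\[
q_j^*(w)=\Phi_j^{-1}(p(w)),\qquad v(w)=\int_0^wp(u)\,du,\qquad
F(q)=V(q)-v(\ell(q)).
\]
Then $q^*$ is continuous and $\ell(q^*(w))=w$. Setting $\Phi_j=p=0$ on
$(-\infty,0)$ makes $F$ a $C^1$ function on all of $\R^J$, with
\begin{equation}\label{e:grad}
\partial_jF(q)=\big(\Phi_j(q_j)-p(\ell(q))\big)/\mu_j .
\end{equation}

\begin{lemma}\label{l:cost}
For every $i$, the unique solution of \eqref{e:dual} is $q^*(w)$, and
$V(q^*(w))=v(w)$. For $q\in\R^J_+$ we have $F(q)\ge0$, with equality exactly
when $q=q^*(\ell(q))$.
\end{lemma}

\begin{proof}
The function $V$ is strictly convex on $\R^J_+$, and
$\partial_jV(q^*(w))=p(w)/\mu_j$. Hence
\begin{equation}\label{e:tanV}
V(q)\ge V(q^*(w))+p(w)\,(\ell(q)-w)\quad\text{for }q\in\R^J_+,
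\end{equation}
with equality only at $q=q^*(w)$. With \eqref{e:cost} this proves the first
claim. For $w<w'$, take $q=q^*(w')$ in \eqref{e:tanV} and then exchange $w$
and $w'$, to get
\[
p(w)\le\frac{V(q^*(w'))-V(q^*(w))}{w'-w}\le p(w').
\]
So $V\circ q^*$ has derivative $p$, and equals $v$. The last claim is
\eqref{e:tanV} with $w=\ell(q)$.
\end{proof}

The drift of the queue lengths under nominal load is the bounded function $b$
given by
\[
b_j(q,i)=\mu_j\big(\rho_j(i)-\Lambda_j(q,i)\big).
\]
The number $\ell(b(q,i))$ is the rate at which capacity goes unused. It is
nonnegative by \eqref{e:sum}.

\begin{lemma}\label{l:policy}
The following hold for all $i\in\cK$.
\begin{enumerate}
\item[(i)] If $q^n\to q$ in $\R^J_+$ and $q_j>0$, then
$\Lambda_j(q^n,i)\to\Lambda_j(q,i)$. The identity \eqref{e:hom} holds for all
$q\in\R^J_+$.
\item[(ii)] On each compact subset of $\{q\in\R^J_+:F(q)>0\}$, the function
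$\nabla F(q)\cdot b(q,i)$ is bounded above by a negative constant.
\item[(iii)] There is an open set $\cN\subset(0,\infty)^J$, containing
$q^*(w)$ for every $w>0$, on which $\ell(b(q,i))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cK$ is finite, we may fix $i$ and drop it from the notation.

(i) As $\Psi$ is bounded above on bounded sets, $U$ is upper semicontinuous on
$\R^J_+\times\cR$. So any limit point $c$ of $\Lambda(q^n)$ satisfies
$U(q,c)\ge\lim_nU(q^n,c')=U(q,c')$ for all $c'\in\cR$ with positive
coordinates. Approaching an arbitrary $c'\in\cR$ along the segment from $\rho$
shows that $c$ maximizes $U(q,\cdot)$. Hence $c_j=\Lambda_j(q)$ when $q_j>0$,
which is the first claim. It extends \eqref{e:hom} to the boundary in the
coordinates with $q_j>0$. In the other coordinates both sides vanish.

(ii) Concavity of $\Psi$ gives, for $c\in\cR$,
\begin{equation}\label{e:tanU}
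\Psi'(\rho_1)\sum_j\Phi_j(q_j)(\rho_j-c_j)\le U(q,\rho)-U(q,c).
\end{equation}
Use \eqref{e:grad} and $\ell(b)\ge0$, then \eqref{e:tanU} with $c=\Lambda(q)$
and the optimality of $\Lambda(q)$. For every $c'\in\cR$ we obtain
\begin{equation}\label{e:drift}
\nabla F(q)\cdot b(q)\le\sum_j\Phi_j(q_j)\big(\rho_j-\Lambda_j(q)\big)
\le\frac{U(q,\rho)-U(q,c')}{\Psi'(\rho_1)} .
\end{equation}
If the numbers $\Phi_j(q_j)$ are all equal, then $q=q^*(\ell(q))$ and
$F(q)=0$. So if $F(q)>0$, then $\Phi_k(q_k)>\Phi_l(q_l)$ for some $k$ and $l$.
Take $c'=\rho+s(e_k-e_l)$, where $e_k,e_l$ are coordinate vectors. By
\eqref{e:int}, $c'\in\cR$ for small $s$. The right side of \eqref{e:drift}
vanishes at $s=0$ and has derivative $\Phi_l(q_l)-\Phi_k(q_k)<0$ there, so we
can fix a small $s>0$ that makes it negative. With $c'$ now fixed it is
continuous in $q$, and stays below a negative constant on a neighborhood of
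$q$. Finitely many such neighborhoods cover the compact set.

(iii) Let $w>0$. At $q^*(w)$ all the weights $\Phi_j$ equal $p(w)>0$, so
\eqref{e:tanU} and \eqref{e:sum} give $\Lambda(q^*(w))=\rho$. For $q$ near
$q^*(w)$, part (i) shows that $\Lambda(q)$ is near $\rho$. Choose $\kappa\ge1$
so that $\kappa\Lambda(q)$ has the same coordinate sum as $\rho$. Then
$\kappa\Lambda(q)$ is also near $\rho$, and lies in $\cR$ by \eqref{e:int}.
Since $U(q,\cdot)$ is strictly increasing, optimality forces $\kappa=1$, that
is, $\ell(b(q))=0$.
\end{proof}

\subsection{Equivalent Processes on a Common Probability Space}
\label{s:couple}

Put $\bar c_j(t)=\int_0^t\rho_j(\alpha(s))\,ds$. With $A^r$ and $S^r$ the
primitives of the $r$th system, let
\[
\hat A^r_j(t)=\frac{A_j^r(r^2t)-r^2\mu_j\bar c_j(t)}r,\qquad
\hat S^r_j(t)=\frac{S_j^r(r^2t)-r^2\mu_jt}r .
\]

\begin{lemma}\label{l:input}
The primitives of all the systems and $(B^E,B^S)$ can be realized on one
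probability space, with $\alpha^r(r^2\cdot)=\alpha(\cdot)$, so that almost
surely $(\hat A^r,\hat S^r)$ converges u.o.c.\ to a continuous limit
$(\hat A,\hat S)$ vanishing at $0$, and
\begin{equation}\label{e:xi}
\ell(\hat\xi)=\hat X,\quad\text{where}\quad
\hat\xi_j=\hat A_j-\hat S_j\circ\bar c_j .
\end{equation}
\end{lemma}

\begin{proof}
For each queue $j$, index $n\ge0$ and state $i$, consider a renewal process
with the mean-one gap law belonging to $(j,i)$. By (R1) and (R2) it has copies
$N^r_{jni}$ such that
\begin{equation}\label{e:N}
\big(N^r_{jni}(r^2\cdot)-r^2\cdot\big)/r\to a_j(i)B_{jni}
\quad\text{u.o.c., almost surely,}
\end{equation}
where $B_{jni}$ is a standard Brownian motion. Likewise $S_j$ has copies
$S_j^r$ for which $\hat S_j^r$ converges to a Brownian motion $\hat S_j$ with
variance $\mu_j\beta_j^2$ per unit time. Take the product of these countably
many spaces with a space carrying $\alpha$ and the independent delay
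variables. Write $i_n=\alpha(\tau_n)$. In the $n$th holding interval of the
$r$th system, let the arrivals to queue $j$ after the first one follow
$N^r_{jni_n}$, run at speed $\lambda^r_j(i_n)$. Each system then has its
prescribed law.

Fix a sample path. The delay $d^r_{jn}$ before that first arrival is $o(r)$.
Indeed, an independent delay is bounded in $r$. By induction on $n$, a delay
that is carried over is, for large $r$, at most a constant times a gap of
$N^r_{j,n-1,i_{n-1}}$ that starts at a time $O(r^2)$. Such a gap is $o(r)$,
because a gap longer than $\varepsilon r$ makes the left side of \eqref{e:N}
fall by $\varepsilon$ in time $\varepsilon/r$.

Let $h_n(t)=t\wedge\tau_{n+1}-t\wedge\tau_n$. The number of arrivals to queue
$j$ in the $n$th holding interval up to time $r^2t$ differs by at most one
from $N^r_{jni_n}\big(\lambda_j^r(i_n)(r^2h_n(t)-d^r_{jn})^+\big)$. Only
finitely many $n$ contribute on a bounded time interval, and
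$\mu_j\bar c_j=\sum_n\lambda_j(i_n)h_n$. So \eqref{e:N} and \eqref{e:ht} give
\[
\hat A^r_j\to\hat A_j=\sum_n\Big(\theta_j(i_n)h_n
+a_j(i_n)B_{jni_n}\big(\lambda_j(i_n)h_n\big)\Big)\quad\text{u.o.c.}
\]
Given $\alpha$, the $2J$ processes
$\hat A_j-\int_0^\cdot\theta_j(\alpha(s))\,ds$ and $-\hat S_j\circ\bar c_j$
are independent, centered and Gaussian, with independent increments. Their
variances grow at the rates $\lambda_j(\alpha)a_j^2(\alpha)$ and
$\lambda_j(\alpha)\beta_j^2$. Dividing their increments by the square roots of
these positive step functions defines $B_j^E$ and $B_j^S$. Given $\alpha$
these are independent standard Brownian motions, so they are independent of
$\alpha$, and \eqref{e:xi} holds.
\end{proof}

\subsection{A Key Lemma on the Diffusion Time Scale}\label{s:key}

\begin{lemma}\label{l:key}
Fix a path $\alpha$ of the environment. Let $q^r:[0,\infty)\to\R^J_+$ be
right-continuous functions such that
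\begin{equation}\label{e:eq}
q^r(t)=\xi^r(t)+r\int_0^tb(q^r(s),\alpha(s))\,ds ,
\end{equation}
where $\xi^r\to\xi$ u.o.c., $\xi$ is continuous and $\xi(0)=0$. Put
$x=\ell(\xi)$ and $y(t)=\max_{s\le t}(-x(s))$. Then $q^r\to q^*(x+y)$ u.o.c.
\end{lemma}

\begin{proof}
We use the following fact twice.
\begin{itemize}
\item[$(*)$] If a Lipschitz function starts at or below a level, and its
derivative is nonpositive at almost every time at which it exceeds that level,
then it never exceeds that level.
\end{itemize}
To see this, integrate the derivative from the last visit to the level.

Fix a horizon $L>0$ and put
\[
m=1+\max_{[0,L]}(x+y),\qquad D=\{q\in\R^J_+:\ell(q)\le m\},\qquad
\sigma_r=L\wedge\inf\{t:q^r(t)\notin D\}.
\]
The set $D$ is compact.

\smallskip
{\bf Step One:} $F(q^r)\to0$ uniformly on $[0,\sigma_r)$.

Let $\varepsilon>0$. By Lemma~\ref{l:policy}(ii) there is $\delta>0$ such that
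\begin{equation}\label{e:delta}
\nabla F(q)\cdot b(q,i)\le-2\delta\quad\text{whenever }q\in D,\
F(q)\ge\varepsilon,\ i\in\cK .
\end{equation}
Since $F$ is $C^1$ and $b$ is bounded, there is $\eta>0$ such that, for
$q\in D$, $|z-q|\le\eta$ and $i\in\cK$,
\begin{equation}\label{e:eta}
|F(z)-F(q)|\le\varepsilon,\qquad
|(\nabla F(z)-\nabla F(q))\cdot b(q,i)|\le\delta .
\end{equation}
Choose a continuous piecewise linear $f$ with $f(0)=0$ and $|f-\xi|\le\eta/2$
on $[0,L]$. Let $M$ bound $|\nabla F(z)\cdot f'(t)|$ for $z$ within distance
$\eta$ of $D$ and $t\le L$. None of these choices depends on $r$. Define
\[
z^r(t)=q^r(t)-\xi^r(t)+f(t)=f(t)+r\int_0^tb(q^r(s),\alpha(s))\,ds .
\]
This function is Lipschitz and starts at $0$. For large $r$ we have
$|z^r-q^r|\le\eta$ on $[0,L]$ and $r\delta\ge M$. If $t<\sigma_r$ and
$F(z^r(t))>2\varepsilon$, then $F(q^r(t))>\varepsilon$. So at almost every
such $t$, \eqref{e:delta} and \eqref{e:eta} give
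\[
\frac d{dt}F(z^r)=\nabla F(z^r)\cdot f'+r\,\nabla F(z^r)\cdot b(q^r,\alpha)
\le M-r\delta\le0 .
\]
By $(*)$, $F(z^r)\le2\varepsilon$, and hence $F(q^r)\le3\varepsilon$, on
$[0,\sigma_r)$.

\smallskip
{\bf Step Two:} $\sigma_r=L$ for large $r$, and $\ell(q^r)\to x+y$ uniformly
on $[0,L]$.

Applying $\ell$ to \eqref{e:eq} gives $\ell(q^r)=x^r+y^r$, where
$x^r=\ell(\xi^r)$ and the function
$y^r(t)=r\int_0^t\ell(b(q^r(s),\alpha(s)))\,ds$ is nondecreasing. Let
$0<\varepsilon<1/3$. The set $\{q\in D:\ell(q)\ge\varepsilon\}\setminus\cN$ is
compact and contains no zero of $F$. By Step One, $q^r$ avoids this set on
$[0,\sigma_r)$ when $r$ is large. By Lemma~\ref{l:policy}(iii), $y^r$ then has
derivative zero at almost every $s<\sigma_r$ with
$\ell(q^r(s))\ge\varepsilon$. Take $r$ so large that also
$|x^r-x|\le\varepsilon$ on $[0,L]$.

Fix $t\le\sigma_r$. If $s<t$ and $y^r(s)>y(t)+2\varepsilon$, then
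$\ell(q^r(s))>x(s)+y(t)+\varepsilon\ge\varepsilon$. So $(*)$ gives
$y^r(t)\le y(t)+2\varepsilon$. In the other direction,
$y^r(t)\ge y^r(s)\ge-x^r(s)$ for all $s\le t$, so
$y^r(t)\ge y(t)-\varepsilon$. Therefore
\[
|\ell(q^r)-(x+y)|\le3\varepsilon\quad\text{on }[0,\sigma_r].
\]
In particular $\ell(q^r(\sigma_r))<m$. By right-continuity this forces
$\sigma_r=L$, and Step Two is complete.

\smallskip
On the compact set $D$, the continuous function $q-q^*(\ell(q))$ vanishes
wherever $F$ does. Step One therefore gives $q^r-q^*(\ell(q^r))\to0$ uniformly
on $[0,L)$. Step Two gives $q^*(\ell(q^r))\to q^*(x+y)$ uniformly there. Since
$L$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Completion of the Proof}\label{s:end}

Fix a sample path on which the conclusions of Lemma~\ref{l:input} hold, and
define
\[
\hat Y(t)=\max_{s\le t}(-\hat X(s)),\qquad \hat W=\hat X+\hat Y,\qquad
\hat Q=q^*(\hat W).
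\]
By (R3) and Lemma~\ref{l:cost}, these functions have all the properties
claimed for the limits in Part A. It remains to prove the convergence and
Part B.

Under any feasible policy, put $\bar T^r(t)=r^{-2}T^r(r^2t)$ and
$\xi_j^r=\hat A_j^r-\hat S^r_j\circ\bar T_j^r$. The definitions give
\begin{equation}\label{e:balance}
\hat Q^r_j=\xi^r_j+r\mu_j(\bar c_j-\bar T^r_j),\qquad
\hat W^r=\ell(\xi^r)+\hat Y^r .
\end{equation}
The functions $\bar T^r$ vanish at $0$ and have a common Lipschitz constant.
So $\xi^r$ is bounded on each interval $[0,t]$, uniformly in $r$. We deduce
the following.
\begin{itemize}
\item[$(**)$] If $\hat Q^r$ is uniformly bounded on $[0,t]$ along a
subsequence, then along that subsequence $\xi^r\to\hat\xi$ uniformly on
$[0,t]$.
\end{itemize}
Indeed, \eqref{e:balance} then gives $\bar T^r-\bar c=O(1/r)$ on $[0,t]$.

\smallskip
{\bf Part A.} Under the utility-maximization policy, homogeneity
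(Lemma~\ref{l:policy}(i)) gives
$\bar T^r(t)=\int_0^t\Lambda(\hat Q^r(s),\alpha(s))\,ds$. By
\eqref{e:balance}, $q^r=\hat Q^r$ therefore satisfies \eqref{e:eq}. By the
Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along
which $\bar T^r$ converges u.o.c. Along it, $\xi^r$ converges u.o.c.\ to a
continuous $\xi$ with $\xi(0)=0$, and Lemma~\ref{l:key} applies. In
particular $\hat Q^r$ is uniformly bounded on compact intervals, so
$\xi=\hat\xi$ by $(**)$. The limit given by Lemma~\ref{l:key} is thus
$\hat Q$, whatever the subsequence. Hence $\hat Q^r\to\hat Q$ and
$\xi^r\to\hat\xi$ u.o.c.\ along the whole sequence. It follows that
$\hat W^r=\ell(\hat Q^r)\to\hat W$ and
$\hat Y^r=\hat W^r-\ell(\xi^r)\to\hat Y$ u.o.c.

\smallskip
{\bf Part B.} Fix $G$ and $t$, and omit the superscript $G$. We may assume
that the lower limit in \eqref{e:optW} is finite, and pass to a subsequence
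along which it is attained. By \eqref{e:balance}, $\hat Y^r(t)$ is then
bounded. Since $\hat Y^r$ is nondecreasing, $\hat W^r$ and hence $\hat Q^r$
are uniformly bounded on $[0,t]$. By $(**)$, $\ell(\xi^r)\to\hat X$ there.
Using monotonicity of $\hat Y^r$ again, we get for each $s\le t$
\[
\hat W^r(t)\ge\hat W^r(t)-\hat W^r(s)\ge\ell(\xi^r(t))-\ell(\xi^r(s))
\longrightarrow\hat X(t)-\hat X(s).
\]
The maximum of the right side over $s\le t$ is $\hat W(t)$, which proves
\eqref{e:optW}.

Finally, $V(\hat Q^{r,G}(t))\ge v(\hat W^{r,G}(t))$ for all $r$ by
Lemma~\ref{l:cost}. As $v$ is continuous and increasing, \eqref{e:optW} yields
\[
\liminf_{r\to\infty}V(\hat Q^{r,G}(t))\ge v(\hat W(t))=V(\hat Q(t)).
\]
Multiplying by $\Psi'(\rho_1(\alpha(t)))$ and using \eqref{e:cost} gives
\eqref{e:optC}. \qed

\begin{thebibliography}{99}

\bibitem{bw} S.~L. Bell and R.~J. Williams, Dynamic scheduling of a system
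with two parallel servers in heavy traffic with resource pooling: asymptotic
optimality of a threshold policy, \emph{Ann. Appl. Probab.} 11 (2001),
608--649.

\bibitem{bil} P. Billingsley, \emph{Convergence of Probability Measures},
2nd ed., Wiley, New York, 1999.

\bibitem{bra} M. Bramson, State space collapse with application to heavy
traffic limits for multiclass queueing networks, \emph{Queueing Systems} 30
(1998), 89--148.

\bibitem{dai} W. Dai, Optimal rate scheduling via utility-maximization for
$J$-user MIMO Markov fading wireless channels with cooperation,
\emph{Oper. Res.} 61 (2013), 1450--1462. Numbered references are to the
version arXiv:1106.4386.

\bibitem{es} A. Eryilmaz and R. Srikant, Asymptotically tight steady-state
queue length bounds implied by drift conditions, \emph{Queueing Systems} 72
(2012), 311--359.

\bibitem{ks} I. Karatzas and S.~E. Shreve, \emph{Brownian Motion and
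Stochastic Calculus}, 2nd ed., Springer, New York, 1991.

\bibitem{kat} G.~S. Katzenberger, Solutions of a stochastic differential
equation forced onto a manifold by a large drift, \emph{Ann. Probab.} 19
(1991), 1587--1628.

\bibitem{kw} F.~P. Kelly and R.~J. Williams, Fluid model for a network
operating under a fair bandwidth-sharing policy, \emph{Ann. Appl. Probab.} 14
(2004), 1055--1083.

\bibitem{ms} A. Mandelbaum and A.~L. Stolyar, Scheduling flexible servers with
convex delay costs: heavy-traffic optimality of the generalized $c\mu$-rule,
\emph{Oper. Res.} 52 (2004), 836--855.

\bibitem{stg} A. Sharifnassab, J.~N. Tsitsiklis and S.~J. Golestani,
Fluctuation bounds for the Max-Weight policy, with applications to state space
collapse, arXiv:1810.09180.

\bibitem{sto} A.~L. Stolyar, MaxWeight scheduling in a generalized switch:
state space collapse and workload minimization in heavy traffic,
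\emph{Ann. Appl. Probab.} 14 (2004), 1--53.

\bibitem{wil} R.~J. Williams, An invariance principle for semimartingale
reflecting Brownian motions in an orthant, \emph{Queueing Systems} 30 (1998),
5--25.

\bibitem{yy} H.-Q. Ye and D.~D. Yao, Heavy-traffic optimality of a stochastic
network under utility-maximizing resource allocation, \emph{Oper. Res.} 56
(2008), 453--470.

\end{thebibliography}

\end{document}
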